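\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Alternating braids with the same homology in all powers]{Alternating braids whose powers have the same sutured Khovanov and link Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremMain}{Theorem~\ref{thm:main}}
\newtheorem*{questionBG}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Braid}{\mathfrak{B}}
\newcommand{\SKh}{\mathrm{SKh}}
\newcommand{\HFL}{\widehat{\mathrm{HFL}}}
\newcommand{\tr}{\operatorname{tr}}
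\newcommand{\sig}{\operatorname{sign}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
In \cite{BG}, Baldwin--Grigsby asked whether a braid, or at least an alternating braid, is determined up to conjugacy and reversal by the sutured annular Khovanov homology or the link Floer homology of all of its powers. We answer this question in the negative for both theories. For every odd $n\geq 3$ we construct arbitrarily many alternating pseudo-Anosov $n$--braids, pairwise non-conjugate even after reversal, on all of whose powers both invariants agree.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{APS}, Asaeda--Przytycki--Sikora adapted Khovanov homology \cite{Kh} to links in a thickened annulus. The resulting triply-graded theory is now called \emph{sutured annular Khovanov homology}. In \cite{OSlinks}, Ozsv\'ath--Szab\'o introduced \emph{link Floer homology}, which categorifies the multivariable Alexander polynomial. Each theory gives a conjugacy invariant of braids: if $\beta\in\Braid_n$ has closure $\widehat\beta$ and axis $B$, we may form $\SKh(\widehat\beta)$ and $\HFL(\widehat\beta\cup B)$.

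Baldwin--Grigsby \cite{BG} used both invariants to solve the word problem in $\Braid_n$. They also showed that neither solves the conjugacy problem, because neither distinguishes $\beta$ from its \emph{reverse} $\beta^r$, obtained by reading a word for $\beta$ backwards. They then asked whether reversal is the only ambiguity that remains once all powers are taken into account.

\begin{questionBG}[{\cite[Question 4.1]{BG}}]
Let $H(\beta)$ be either $\SKh(\widehat\beta)$ or $\HFL(\widehat\beta\cup B)$. If $H(\beta^k)\cong H(\gamma^k)$ for all $k\geq 0$, must $\beta$ be conjugate to $\gamma$ or to $\gamma^r$? What if $\beta$ and $\gamma$ are alternating?
\end{questionBG}

Their motivation came from the uniqueness of roots up to conjugacy \cite{GM}, and from Greene's theorem that the Heegaard Floer homology of the branched double cover determines an alternating link up to mutation \cite{Greene}. Later work has shown that $\SKh$ can distinguish braids related by an axis-preserving mutation \cite{Hubbard}, and that it detects various individual closed braids \cite{Binns}, including the infinite family of three-strand weaving braids \cite{Saurabh}.

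Our main result is that the answer is no, for both theories at once and already for alternating braids. We prove:

\begin{theoremMain}
Let $n\geq 3$ and $N\geq 1$. There are alternating pure braids $\beta_1,\dots,\beta_N\in\Braid_n$, pseudo-Anosov if $n$ is odd, such that for all $i\neq j$ and all $k\geq 1$:
\begin{enumerate}
\item the closures of $\beta_i^k$ and $\beta_j^k$ have isomorphic sutured annular Khovanov homology, over $\Z$ and over $\Z/2\Z$;
\item their unions with the axis have isomorphic multi-graded link Floer homology;
\item the closure of $\beta_i^k$ is not isotopic in $S^3$, as an oriented link, to the closure of $\beta_j^k$ or of $(\beta_j^k)^r$.
\end{enumerate}
In particular, $\beta_i$ is conjugate to neither $\beta_j$ nor $\beta_j^r$.
\end{theoremMain}

The examples are explicit. With $a=\sigma_1^2$ and $b=\sigma_2^{-2}$, the first pair in $\Braid_3$ is
\[
(ba\,ba^2\,ba^3)(ba\,ba^2\,ba^4)(ba\,ba^2\,ba^5)
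\quad\text{and}\quad
(ba\,ba^2\,ba^4)(ba\,ba^2\,ba^3)(ba\,ba^2\,ba^5).
\]
For even $n$ our examples are obtained by adding a trivial strand, so they are reducible.

Informally, we show that for an alternating braid on an odd number of strands both homology theories are determined by traces, and we then make those traces coincide. On the Floer side the first step needs an idea, since the natural diagram of $\widehat\beta\cup B$ is not alternating. We prove that the union of a connected alternating annular link of odd winding number with its axis is nevertheless \emph{quasi-alternating} (Proposition~\ref{prop:QA}). This appears to be new. The closest earlier result we know is Roberts' computation of the knot Floer homology of the \emph{lift} of the axis to the branched double cover \cite{Roberts,Roberts2}. On the Khovanov side, the thinness statement that we need is due to Roberts \cite{Roberts} over $\Z/2\Z$, and we give a proof that works over $\Z$ (Proposition~\ref{prop:thin}).

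The second step rests on Horowitz's idea \cite{Horowitz} of producing many words with the same $SL_2$ character by iterated substitution. Coincidences among the polynomial invariants of closed $3$--braids go back to Birman \cite{Birman85} and Kanenobu \cite{Kanenobu}, and the reversal of part of a diagram is the basis of the rotor construction of Anstee--Przytycki--Rolfsen \cite{APR}. Our version (Proposition~\ref{prop:words}) treats all powers, any number of strands, and the Temperley--Lieb and Gassner representations together.

In Section~\ref{sec:HH} we deduce that the Hochschild homology of the Khovanov--Seidel bimodules also fails to separate these braids, on all powers.

\section{Topological preliminaries}\label{sec:top}

We write $\sigma_1,\dots,\sigma_{n-1}$ for the Artin generators of $\Braid_n$, $e(\beta)$ for the exponent sum, and $\sim$ for conjugacy. Reversal is the anti-automorphism fixing every $\sigma_i$. Reversing the orientation of every component of $\widehat\beta\subset S^3$ gives the closure of $\beta^r$.

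A braid word is \emph{alternating} if each of its letters is either $\sigma_i$ with $i$ odd or $\sigma_i^{-1}$ with $i$ even. It is \emph{full} if all $n-1$ of these letters occur. A braid is alternating if it is represented by an alternating word.

Let $A$ be an annulus, and identify $A\times I$ with the exterior of an unknot $B\subset S^3$. For a link diagram $D\subset A$, we denote by $D\cup B$ the union of $B$ with the link that $D$ represents. We put $L_\beta:=\widehat\beta\cup B$, oriented so that $B$ links the strands positively.

A circle in $A$ is \emph{trivial} if it bounds a disk, and \emph{essential} otherwise. A \emph{region} of $D$ is a component of $A-D$; it is \emph{essential} if it contains an essential circle. We call $D$ \emph{odd} if it is nonzero in $H_1(A;\Z/2\Z)$. Equivalently, the regions containing the two components of $\partial A$ have opposite checkerboard colors.

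Each crossing has a $0$-- and a $1$--resolution, and at a positive crossing the $0$--resolution is the oriented one. When a crossing is understood, the two resolved diagrams are denoted $D_0$ and $D_1$. A \emph{state} $s$ is a resolution of all crossings; it has $|s|$ circles and uses $r(s)$ $1$--resolutions.

\begin{definition}
A \emph{shaded diagram} is a diagram $D\subset A$ with a checkerboard coloring such that, at every crossing, the $0$--resolution separates the two black corners and the $1$--resolution joins them. Its \emph{black graph} has a vertex for each black region and an edge for each crossing. The \emph{white graph} is defined likewise.
\end{definition}

Resolutions of a shaded diagram are shaded. A connected diagram can be shaded if and only if it is alternating, and its black and white graphs are then connected. The closure of any alternating word is shaded by coloring the regions between strands $i$ and $i+1$ black for even $i$ and white for odd $i$. If the word is full and $n$ is odd, this diagram is connected and odd.

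For a state $s$ of a shaded diagram, let $\Sigma_s\subset A$ be the black subsurface. Let $\chi(D)$ be the Euler characteristic of $\Sigma_s$ for the all-$0$ state. Each $1$--resolution attaches a band, so
\begin{equation}\label{eq:chi}
\chi(\Sigma_s)=\chi(D)-r(s),\qquad \chi(D_0)=\chi(D),\qquad \chi(D_1)=\chi(D)-1.
\end{equation}
If $s$ has no trivial circles, then $\Sigma_s$ is a union of annuli, and hence
\begin{equation}\label{eq:r}
r(s)=\chi(D).
\end{equation}
Applied to the oriented resolution, this shows that the closure of an alternating word with $n_+$ positive and $n_-$ negative letters has $\chi(D)=n_-$.

The class of \emph{quasi-alternating} links \cite{OSdouble} is the smallest class that contains the unknot and has the following property: if the two resolutions $L_0,L_1$ of some crossing of $L$ lie in the class and $\det L=\det L_0+\det L_1$, then $L$ lies in the class. It contains every link with a connected alternating diagram \cite[Lem.~3.2]{OSdouble}.

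We will use two further results. The first is part of the classification of links of braid index three.

\begin{theorem}[Birman--Menasco \cite{BM}]\label{thm:BM}
Suppose that the closures of $\gamma,\gamma'\in\Braid_3$ are isotopic oriented links of braid index $3$. Then either $\gamma\sim\gamma'$, or $\gamma\sim\sigma_1^u\sigma_2^v\sigma_1^w\sigma_2^{\eta}$ and $\gamma'\sim\sigma_1^u\sigma_2^{\eta}\sigma_1^w\sigma_2^v$ for some integers $u,v,w$ and $\eta=\pm1$.
\end{theorem}

Note that in the second case $\gamma'\sim\gamma^r$.

\begin{theorem}[Penner \cite{Penner}]\label{thm:Penner}
Let $\mathcal C$ and $\mathcal C'$ be multicurves in minimal position that together fill a punctured surface. A product of positive Dehn twists about curves of $\mathcal C$ and negative Dehn twists about curves of $\mathcal C'$, in which every curve occurs, is pseudo-Anosov.
\end{theorem}

\section{Algebraic preliminaries}\label{sec:alg}

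Let $K$ be an infinite field and $\tau\in K$. Let $T$ be the unital $K$--algebra with generators $p,p'$ and relations
\begin{equation}\label{eq:T}
p^2=p,\qquad p'^2=p',\qquad pp'p=\tau p,\qquad p'pp'=\tau p'.
\end{equation}
All overlaps of these relations resolve, so $1,p,p',pp',p'p$ is a basis of $T$. Another basis is
\[
p,\qquad 1-p,\qquad (1-p)p'(1-p),\qquad y_+:=pp'(1-p),\qquad y_-:=(1-p)p'p.
\]
Let $T_0$ be the span of the first three of these elements. Every $w\in T$ is uniquely $w_0+\xi y_++\eta y_-$ with $w_0\in T_0$ and $\xi,\eta\in K$. Let $w\mapsto w^r$ be the anti-automorphism of $T$ that fixes $p$ and $p'$.

\begin{definition}
We write $w\approx w'$ if $w_0=w_0'$ and $\xi\eta=\xi'\eta'$.
\end{definition}

A \emph{trace} on a $K$--algebra $R$ is a linear map $\tr:R\to K$ with $\tr(xy)=\tr(yx)$.

\begin{lemma}\label{lem:approx}
Let $w,w'\in T$.
\begin{enumerate}
\item $w\approx w^r$.
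\item If $w\approx w'$ and $a_1,a_2\in K[p]$, then $wa_1wa_2w\approx w'a_1w'a_2w'$.
\item Let $\varphi:T\to R$ be a unital algebra map, $\tr$ a trace on $R$, and $c\in R$ an element commuting with $\varphi(p)$. If $w\approx w'$, then $\tr\big((\varphi(w)c)^k\big)=\tr\big((\varphi(w')c)^k\big)$ for all $k\geq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The anti-automorphism fixes $T_0$ pointwise and exchanges $y_+$ with $y_-$, which gives (1).

For $u\in K^\times$ put $d_u:=up+(1-p)$. Then
\[
d_u\,w\,d_u^{-1}=w_0+u\xi\,y_++u^{-1}\eta\,y_-.
\]
Call a polynomial function $T\to K$ \emph{invariant} if it is unchanged by conjugation by every $d_u$. Since $K$ is infinite, the invariant functions are exactly the polynomials in $\xi\eta$ and the coordinates of $w_0$. So $w\approx w'$ if and only if all invariant functions agree on $w$ and $w'$.

The map $w\mapsto wa_1wa_2w$ is polynomial and commutes with conjugation by $d_u$. It therefore pulls invariant functions back to invariant functions, which gives (2). Finally, $\varphi(d_u)$ commutes with $c$, so $w\mapsto\tr((\varphi(w)c)^k)$ is invariant. This gives (3).
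\end{proof}

\begin{definition}\label{def:words}
For $\eps=(\eps_1,\dots,\eps_m)\in\{+,-\}^m$ we define a positive word $w_\eps$ in two letters $a,b$ by induction on $m$. The empty sequence gives $w_\emptyset:=b$. For $\eps$ of length $j-1$, set
\[
w_{(\eps,+)}:=w_\eps\,a^{2j-1}\,w_\eps\,a^{2j}\,w_\eps,\qquad
w_{(\eps,-)}:=w_\eps\,a^{2j}\,w_\eps\,a^{2j-1}\,w_\eps.
\]
\end{definition}

By induction, the reverse of $w_\eps$ is $w_{-\eps}$, and the number of occurrences of each letter in $w_\eps$ depends only on $m$.

\begin{proposition}\label{prop:words}
Let $R$ be a $K$--algebra with a trace, and let $p,p'\in R$ satisfy \eqref{eq:T} for some $\tau\in K$. Let $a\in K[p]$ and $b\in K[p']$, and let $c\in R$ commute with $p$. Then for each $k\geq0$, the scalar $\tr\big((w_\eps(a,b)\,c)^k\big)$ is the same for all $\eps\in\{+,-\}^m$.
\end{proposition}

\begin{proof}
Lift $a$ and $b$ to polynomials in the generators $p$ and $p'$ of $T$, respectively, and evaluate the words in $T$. The lifts are fixed by the anti-automorphism, so $(w_\eps)^r=w_{-\eps}$ holds in $T$.

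We claim that all $w_\eps$ with $\eps$ of a given length are equivalent under $\approx$. Suppose this holds in length $j-1$. By Lemma~\ref{lem:approx}(2), all the elements $w_{(\eps,+)}$ are equivalent. By Lemma~\ref{lem:approx}(1),
\[
w_{(\eps,-)}=\big(w_{(-\eps,+)}\big)^r\approx w_{(-\eps,+)}.
\]
This proves the claim, and Lemma~\ref{lem:approx}(3) completes the proof.
\end{proof}

\section{Sutured annular Khovanov homology and link Floer homology}

We now fix conventions for the two theories and recall how their Euler characteristics are computed by traces.

\subsection{Sutured annular Khovanov homology}

For a diagram $D\subset A$, let $C(D)$ be the free abelian group generated by the states $s$ of $D$ with every circle labeled $+1$ or $-1$. A generator has three gradings:
\[
h=r(s),\qquad j=r(s)+(\text{sum of all labels}),\qquad f=\text{sum of the labels of essential circles}.
\]
The differential is the part of Khovanov's differential that preserves $f$; see \cite{APS,Roberts}. It raises $h$ by $1$ and preserves $j$. We need only the following standard properties.

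\begin{enumerate}
\item[(C1)] For any crossing, $C(D)$ has a subcomplex $C(D_1)$, with $h$ and $j$ raised by $1$, and the quotient is $C(D_0)$.
\item[(C2)] Adding a disjoint trivial circle tensors the complex with a free group of rank two, whose generators have $(h,j,f)=(0,\pm1,0)$.
\item[(C3)] Merging a trivial circle labeled $+1$ into another circle is the identity map. When a trivial circle is split off, the component of the map in which it is labeled $-1$ is the identity.
\end{enumerate}

If $D$ is oriented, with $n_+$ positive and $n_-$ negative crossings, then $\SKh(D;\Z)$ is the homology of $C(D)$ with $h$ lowered by $n_-$ and $j$ raised by $n_+-2n_-$.

Let $TL_n$ be the Temperley--Lieb algebra over $\Q(q,x)$, with generators $U_1,\dots,U_{n-1}$ and loop value $q+q^{-1}$. Closing a diagram in $A$, and evaluating each trivial circle to $q+q^{-1}$ and each essential circle to $qx+q^{-1}x^{-1}$, defines a trace $\tr_A$ on $TL_n$. Let $\rho$ be the representation $\sigma_i^{\pm1}\mapsto q^{\pm1}(1-q^{\pm1}U_i)$. Summing over states gives
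\begin{equation}\label{eq:euler}
\sum_{h,j,f}(-1)^h\,q^j\,x^f\operatorname{rank}\SKh^{h,j,f}(\widehat\beta;\Z)=\tr_A\rho(\beta).
\end{equation}

\subsection{Link Floer homology}

We take coefficients in $\F:=\Z/2\Z$. For an oriented link $L$ with $\ell\geq 2$ components, $\HFL(L)$ has a Maslov grading and one Alexander grading for each component. The version used in \cite{BG} is obtained by summing the Alexander gradings of the components of $\widehat\beta$, so it is determined by the multi-graded one. We use the following facts.

\begin{enumerate}
\item[(F1)] Up to sign, the graded Euler characteristic of $\HFL(L)$ is $\prod_i(t_i^{1/2}-t_i^{-1/2})$ times the symmetrized multivariable Alexander polynomial $\Delta_L$ \cite{OSlinks}.
\item[(F2)] The link Floer homology of a connected sum is the graded tensor product of those of the summands \cite{OSlinks}.
\item[(F3)] If $L$ is quasi-alternating, then the Maslov grading of every homogeneous class in $\HFL(L)$ equals the sum of its Alexander gradings plus a constant that depends only on $\ell$ and the signature $\sig(L)$. This is the theorem of Manolescu--Ozsv\'ath \cite[Thm.~2]{MO}, combined with the identification \cite[Thm.~1.1]{OSlinks} of knot Floer homology with $\HFL$ after summing the Alexander gradings.
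\end{enumerate}

Let $\Gamma$ be the unreduced Gassner representation of the pure braid group, by $n\times n$ matrices over $\Q(t_1,\dots,t_n)$ \cite{BirmanBook}. The matrix $\Gamma(\sigma_i^2)$ is the identity outside a $2\times 2$ block with eigenvalues $1$ and $t_it_{i+1}$. Thus
\begin{equation}\label{eq:gassner}
\Gamma(\sigma_i^{\pm2})=1+\big((t_it_{i+1})^{\pm1}-1\big)p_i
\end{equation}
for an idempotent $p_i$ of rank one. By Morton's theorem \cite{Morton}, a pure braid $\beta$ satisfies
\begin{equation}\label{eq:morton}
(1-x)\,\Delta_{L_\beta}(t_1,\dots,t_n,x)\doteq\det\big(1-x\,\Gamma(\beta)\big),
\end{equation}
where $x$ is the variable of $B$ and $\doteq$ denotes equality up to a signed monomial.

\section{Main Theorem}

In this section $a:=\sigma_1^2$ and $b:=\sigma_2^{-2}$. For odd $n\geq3$, $m\geq 1$ and $\eps\in\{+,-\}^m$, we define
\[
\gamma_\eps:=w_\eps\,a^{2m+1}\in\Braid_3,\qquad
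\beta_\eps:=\gamma_\eps\,\sigma_3^{2}\sigma_4^{-2}\cdots\sigma_{n-2}^{2}\sigma_{n-1}^{-2}\in\Braid_n.
\]
When $n=3$ this means $\beta_\eps=\gamma_\eps$. Each $\beta_\eps$ is a pure braid given by a full alternating word, and its numbers of positive and negative letters depend only on $m$ and $n$.

\begin{theorem}\label{thm:main}
Let $n\geq 3$ and $N\geq 1$. There are alternating pure braids $\beta_1,\dots,\beta_N\in\Braid_n$, pseudo-Anosov if $n$ is odd, such that for all $i\neq j$ and all $k\geq 1$:
\begin{enumerate}
\item $\SKh(\widehat{\beta_i^k})\cong\SKh(\widehat{\beta_j^k})$ as triply-graded groups, over $\Z$ and over $\F$;
\item $\HFL(L_{\beta_i^k})\cong\HFL(L_{\beta_j^k})$, preserving the Maslov grading and all $n+1$ Alexander gradings;
\item the closure of $\beta_i^k$ is not isotopic in $S^3$, as an oriented link, to the closure of $\beta_j^k$ or of $(\beta_j^k)^r$.
\end{enumerate}
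In particular, $\beta_i$ is conjugate to neither $\beta_j$ nor $\beta_j^r$.
\end{theorem}

\begin{proof}
Suppose first that $n$ is odd. Choose $m$ with $2^{m-1}\geq N$, and take $N$ of the braids $\beta_\eps$ with $\eps_1=+$. All their $k$th powers are given by full alternating words with the same exponent sum.

The braid $\sigma_i^2$ is the Dehn twist about the round curve enclosing punctures $i$ and $i+1$. The curves with $i$ odd and those with $i$ even form two multicurves that fill the punctured disk. So $\beta_\eps$ is pseudo-Anosov by Theorem~\ref{thm:Penner}.

By Proposition~\ref{prop:thin}, the sutured Khovanov homology of the closure of $\beta_\eps^k$ is free, and in each bigrading $(j,f)$ it lies in one homological degree, which does not depend on $\eps$. Its ranks are therefore the absolute values of the coefficients of \eqref{eq:euler}. These do not depend on $\eps$ by Proposition~\ref{prop:traces}. This proves (1) over $\Z$, and freeness gives it over $\F$.

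By Proposition~\ref{prop:QA}, the links $L_{\beta_\eps^k}$ are quasi-alternating, and by Proposition~\ref{prop:sig} they have the same signature. By (F3), in each Alexander multi-grading their link Floer homologies lie in one common Maslov grading. Their Alexander polynomials agree by \eqref{eq:morton} and Proposition~\ref{prop:traces}, so (F1) gives (2). Statement (3) is Proposition~\ref{prop:distinct}.

If $n$ is even, take the examples in $\Braid_{n-1}$ and add a trivial strand. This tensors $C(D)$ with the complex of one essential circle, which is free with zero differential. It also replaces $L_{\beta^k}$ by its connected sum with a Hopf link along $B$. So (1) persists, and (2) persists by (F2). Proposition~\ref{prop:distinct} allows for the extra strand.

Conjugate braids have isotopic closures, so the last assertion follows from (3).
\end{proof}

\begin{proposition}\label{prop:thin}
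Let $\beta\in\Braid_n$ be given by a full alternating word, with $n$ odd. Then $\SKh(\widehat\beta;\Z)$ is free and is supported where $j-f-2h=e(\beta)$.
\end{proposition}

\begin{proof}
For a shaded diagram $D$, grade $C(D)$ by
\[
\delta:=j-f-2h+\chi(D).
\]
Fix any coefficient ring. We will prove the following two statements.
\begin{itemize}
\item[(B)] If every component of the black graph contains an essential region, then the homology of $C(D)$ is supported in $\delta\leq0$.
\item[(W)] If every component of the white graph contains an essential region, then the homology of $C(D)$ is supported in $\delta\geq0$.
\end{itemize}

These imply the proposition. The closure of our word is connected and odd, so both graphs are connected and each contains a region adjacent to $\partial A$. Hence the homology lies in $\delta=0$, with any coefficients. For fixed $(j,f)$ it thus lies in a single homological degree, and the universal coefficient theorem shows that the integral homology is free. Since $\chi(D)=n_-$, the condition $\delta=0$ becomes $j-f-2h=n_+-n_-$ in the normalized gradings.

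We prove (B) by induction on the number of crossings, and then on the number of components of $D$.

\medskip\noindent\textbf{Case 1: $D$ has no crossings.}
Let $n_b$ (resp., $n_w$) be the number of trivial circles that have a black (resp., white) region immediately inside. Then $\chi(D)=n_b-n_w$, so
\[
\delta=n_b-n_w+(\text{sum of the labels of trivial circles}).
\]
Every black region is essential by hypothesis. Hence $n_b=0$ and $\delta\leq0$.

\medskip\noindent\textbf{Case 2: for some crossing, $D_0$ satisfies the hypothesis of (B).}
The black graph of $D_1$ is obtained by contracting an edge, and essential regions stay essential. So $D_1$ always satisfies the hypothesis. By \eqref{eq:chi}, the inclusion and the quotient map in (C1) both preserve $\delta$. The long exact sequence and the inductive hypothesis give the result.

\medskip\noindent\textbf{Case 3: $D$ has a crossing, and Case 2 does not apply.}
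Passing to $D_0$ deletes an edge of the black graph. So every edge is a bridge, one side of which has no essential region. A component of the black graph with at least one edge is therefore a tree with exactly one essential vertex. Such a tree has an inessential leaf $R$. Let $c$ be the crossing at $R$.

Being inessential, $R$ is a disk with some holes removed. The crossing $c$ lies on its outer boundary, since otherwise the rest of the tree, which includes an essential region, would lie in a hole. For the same reason no hole contains a black region. So every hole is an empty white disk bounded by a circle without crossings.

If $R$ has a hole, erase that circle to obtain $D'$. This diagram satisfies the hypothesis, and $\chi(D)=\chi(D')-1$. By (C2), the homology of $C(D)$ consists of two copies of that of $C(D')$, with $\delta$ shifted by $0$ and $-2$.

If $R$ has no hole, it is a monogon. Resolving $c$, we find that $D_0$ is the union of $D_1$ with a trivial circle $O$. By (C3), the generators of $C(D_0)$ with $O$ labeled $+1$, together with $C(D_1)$, span an acyclic subcomplex. The quotient is a copy of $C(D_1)$ with $j$ lowered by $1$. As $\chi(D)=\chi(D_1)+1$, this identification preserves $\delta$. In both situations (B) follows by induction.

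\medskip
The proof of (W) is the same, with the two colors exchanged and the roles of $D_0$ and $D_1$ exchanged. We record the gradings. In Case 1 we have $n_w=0$, so $\delta\geq0$. In Case 3 a hole is an empty black disk, so $\chi(D)=\chi(D')+1$ and the two shifts are $0$ and $+2$. For a white monogon, $D_1$ is the union of $D_0$ with a trivial circle $O$. The generators of $C(D_1)$ with $O$ labeled $+1$ span a subcomplex with acyclic quotient, by (C3). This subcomplex is $C(D_0)$ with $h$ raised by $1$ and $j$ raised by $2$, so $\delta$ is again preserved.
\end{proof}

We turn to the Floer side, beginning with a determinant calculation. Let $\langle\,\cdot\,\rangle$ be the Kauffman bracket evaluated at $\zeta:=e^{\pi i/4}$ and normalized to be $1$ on the unknot. Its absolute value is the determinant of the link, and it vanishes on split links.

\begin{lemma}\label{lem:det}
Let $D$ be a nonempty shaded diagram with $M$ crossings. Put $d(D):=\sum_s 2^{|s|}$, summed over the states with no trivial circles. Give $D$ the blackboard framing and $B$ the zero framing. Then
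\[
\langle D\cup B\rangle=\zeta^{M-2\chi(D)}\,d(D).
\]
In particular, $\det(D\cup B)=d(D)$.
\end{lemma}

\begin{proof}
Expanding at the crossings of $D$ gives $\langle D\cup B\rangle=\sum_s\zeta^{M-2r(s)}\langle s\cup B\rangle$. If $s$ has a trivial circle, then $s\cup B$ is split and contributes nothing. Otherwise $s\cup B$ is a connected sum of $|s|$ zero-framed Hopf links, with bracket $(-\zeta^4-\zeta^{-4})^{|s|}=2^{|s|}$. For these states $r(s)=\chi(D)$ by \eqref{eq:r}.
\end{proof}

\begin{proposition}\label{prop:QA}
If $D\subset A$ is a connected, odd, alternating diagram, then $D\cup B$ is quasi-alternating.
\end{proposition}

\begin{proof}
Shade $D$. Since $D$ is connected, it has a state with a single circle, and since $D$ is odd, that circle is essential. So $\det(D\cup B)>0$ by Lemma~\ref{lem:det}. We induct on the number of crossings.

\medskip\noindent\textbf{Case 1: both resolutions of some crossing are connected.}
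Then $D_0$ and $D_1$ are connected, odd and shaded, so $D_0\cup B$ and $D_1\cup B$ are quasi-alternating by induction. Every state of $D$ is a state of exactly one of $D_0$ and $D_1$. Hence $d(D)=d(D_0)+d(D_1)$, and $D\cup B$ is quasi-alternating by Lemma~\ref{lem:det}.

\medskip
Suppose from now on that every crossing has a disconnected resolution. Regard $A$ as $S^2$ with small disks about the two poles removed. For each crossing $c$ there is a simple closed curve $\lambda_c\subset S^2$ that meets $D$ only at $c$ and passes through two opposite corners of $c$.

We may take these curves to be disjoint. Indeed, each is a chord of one region of $D$ in $S^2$, and these regions are disks. If the ends of two chords alternated around the same region, the two closed curves would meet an odd number of times, which is impossible on a sphere. We may also assume that the curves lie in $A$.

\medskip\noindent\textbf{Case 2: some $\lambda_c$ is trivial in $A$.}
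Turning over the part of $D$ in the disk bounded by $\lambda_c$ removes the crossing $c$. This is an isotopy in $A\times I$, and the new diagram is connected, odd and alternating. The inductive hypothesis applies.

\medskip\noindent\textbf{Case 3: every $\lambda_c$ is essential in $A$.}
This includes the case in which $D$ has no crossings. The curves $\lambda_c$ are concentric. Between two consecutive ones, $D$ consists of two disjoint arcs, and since $D$ is connected each arc joins one crossing to the other. Beyond each of the two extreme curves, $D$ is a single arc. After an isotopy of $A$, the latitude function therefore has just one local maximum and one local minimum along the knot represented by $D$.

Now take $S^3\subset\R^4$, with projection sphere $\{x_4=0\}$, latitude function $x_3$, and $B=\{x_1=x_2=0\}$. The function $x_3$ has one maximum on $B$, and this remains true after pushing $B$ slightly off the two critical points of $x_3$ on $S^3$. So $D\cup B$ has two local maxima in all, and it is a two-bridge link. Its determinant is nonzero, so it is non-split and has a connected alternating diagram. It is therefore quasi-alternating.
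\end{proof}

We normalize the signature so that the positive Hopf link has signature $-1$.

\begin{proposition}\label{prop:sig}
If $\beta\in\Braid_n$ is alternating, then $\sig(L_\beta)=-n-e(\beta)$.
\end{proposition}

\begin{proof}
Let $D$ be the closure of an alternating word for $\beta$. Here $M-2\chi(D)=e(\beta)$, and $d(D)>0$ because the oriented resolution has no trivial circles. The standard diagram of $L_\beta$ has writhe $e(\beta)+2n$. By Lemma~\ref{lem:det}, its Jones polynomial at $t^{1/2}=\zeta^{-2}=-i$ is
\[
(-\zeta^3)^{-e(\beta)-2n}\,\zeta^{e(\beta)}\,d(D)=i^{\,n+e(\beta)}\,d(D).
\]
For any link $L$, this value of the Jones polynomial is the Conway polynomial at $2i$. Computed from a Seifert matrix, it equals $i^{-\sig(L)}\det L$; see \cite{Lickorish}. Hence
\[
\sig(L_\beta)+n+e(\beta)\equiv0\pmod 4.
\]

For the empty word, $L_\beta$ is a connected sum of $n$ positive Hopf links, and the left side is $0$. Appending a letter changes $e(\beta)$ by $1$ in absolute value. It changes the signature by at most $1$, because it adds one row and one column to a Seifert matrix. So the left side changes by at most $2$. It stays divisible by $4$, and therefore remains $0$.
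\end{proof}

\begin{proposition}\label{prop:traces}
For each $k\geq0$, neither $\tr_A\rho(\beta_\eps^k)$ nor the characteristic polynomial of $\Gamma(\beta_\eps^k)$ depends on $\eps\in\{+,-\}^m$.
\end{proposition}

\begin{proof}
Write $\beta_\eps=w_\eps c$. The braid $c=\sigma_1^{4m+2}\sigma_3^2\sigma_4^{-2}\cdots\sigma_{n-1}^{-2}$ does not depend on $\eps$, and it involves no letter $\sigma_2^{\pm1}$.

In $TL_n$, the elements $p=U_1/(q+q^{-1})$ and $p'=U_2/(q+q^{-1})$ satisfy \eqref{eq:T} with $\tau=(q+q^{-1})^{-2}$. Moreover $\rho(a)$ is a polynomial in $p$, $\rho(b)$ is a polynomial in $p'$, and $\rho(c)$ commutes with $p$. Proposition~\ref{prop:words} gives the first assertion.

For the second, take $p=p_1$ and $p'=p_2$ as in \eqref{eq:gassner}. Two idempotent matrices of rank one satisfy \eqref{eq:T} with $\tau=\tr(pp')$. By \eqref{eq:gassner}, $\Gamma(a)$ is a polynomial in $p$ and $\Gamma(b)$ is a polynomial in $p'$. Since $c$ commutes with $a$, the matrix $\Gamma(c)$ commutes with $p=(\Gamma(a)-1)/(t_1t_2-1)$. By Proposition~\ref{prop:words}, the traces of all powers of $\Gamma(\beta_\eps)$ are independent of $\eps$. In characteristic zero these traces determine the characteristic polynomial of every power.
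\end{proof}

\begin{proposition}\label{prop:distinct}
Let $k\geq1$ and $\eps,\eps'\in\{+,-\}^m$. If the closure of $\beta_\eps^k$ is isotopic in $S^3$, as an oriented link, to the closure of $\beta_{\eps'}^k$ or of its reverse, then $\eps'=\pm\eps$. The same holds after a trivial strand is added to both braids.
\end{proposition}

\begin{proof}
Number the components by their strands. In each of the links considered, components $i$ and $i+1$ have positive linking number for odd $i<n$ and negative linking number for even $i<n$. All other linking numbers vanish, including those of the added strand if there is one. The nonzero linking numbers thus define a path on $1,\dots,n$. As $n$ is odd, its first edge is positive and its last edge is negative. So an isotopy must preserve the numbering.

The sublink formed by components $1,2,3$ of the closure of $\beta_\eps^k$ is the closure of $\gamma_\eps^k$. It has three components, so its braid index is $3$. Also $\gamma_\eps^r=a^{2m+1}w_{-\eps}\sim\gamma_{-\eps}$. By Theorem~\ref{thm:BM}, we conclude that $\gamma_\eps^k\sim\gamma_\theta^k$ in $\Braid_3$, where $\theta$ is $\eps'$ or $-\eps'$.

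A conjugating braid preserves linking numbers, so by the first paragraph it is pure. The pure braid group on three strands is the direct product of its center and the free group on $a$ and $b$. Hence $\gamma_\eps^k$ and $\gamma_\theta^k$ are conjugate in that free group. Both are positive words, so they are cyclic permutations of each other.

Every maximal power of $a$ in $w_\eps$ has exponent at most $2m$, and $w_\eps$ begins and ends with $b$. So the subword between consecutive occurrences of $a^{2m+1}$ in the cyclic word $\gamma_\eps^k$ is $w_\eps$. It follows that $w_\eps=w_\theta$. Finally, $w_\eps$ determines $\eps$: we have $\eps_j=+$ exactly when the first maximal power of $a$ with exponent $2j-1$ precedes the first with exponent $2j$. Thus $\eps=\theta$.
\end{proof}

\begin{remark}
Oddness is used to make the two boundary regions of $A$ have opposite colors, and it cannot be dropped from Proposition~\ref{prop:QA}. For $\beta=\sigma_1^2\in\Braid_2$, the link $L_\beta$ is the torus link $T(3,3)$. Its Khovanov homology is not thin, so it is not quasi-alternating \cite[Thm.~1]{MO}. We do not know whether the braids in Theorem~\ref{thm:main} can be taken to be pseudo-Anosov when $n$ is even.
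\end{remark}

\section{Hochschild homology}\label{sec:HH}

In \cite{KS}, Khovanov--Seidel attach to each $\beta\in\Braid_n$ a complex $\mathcal M_\beta$ of bimodules over a quiver algebra $A_{n-1}$. Products of braids correspond to tensor products of complexes, and the resulting categorical action is faithful. The Hochschild homology $HH(A_{n-1},\mathcal M_\beta)$ plays the role of its character.

In a semisimple representation in characteristic zero, the traces of all powers of an element determine its eigenvalues. One might similarly hope that the categorical character of all powers of a braid determines the braid up to conjugacy and reversal. Theorem~\ref{thm:main} rules this out.

\begin{corollary}
Let $\beta_1,\dots,\beta_N\in\Braid_n$ be the braids constructed in Theorem~\ref{thm:main}. For every $k\geq1$, the bigraded $\F$--vector spaces
\[
HH\big(A_{n-1},\mathcal M_{\beta_i}^{\otimes k}\big),\qquad i=1,\dots,N,
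\]
are isomorphic, where the internal grading is that of \cite{AGW}.
\end{corollary}

\begin{proof}
Auroux--Grigsby--Wehrli \cite[Thm.~5.1]{AGW} prove that, over $\F$, the group $HH(A_{n-1},\mathcal M_\beta)$ is the summand $f=n-2$ of the sutured annular Khovanov homology of the mirror of $\widehat\beta$. The isomorphism involves a shift of bigrading that depends only on $n$ and on the numbers of positive and negative letters in the chosen word. These numbers are the same for all the $\beta_i^k$. Over a field, taking the mirror dualizes $\SKh$ and negates its gradings. Since $\mathcal M_{\beta_i^k}=\mathcal M_{\beta_i}^{\otimes k}$, the result follows from Theorem~\ref{thm:main}(1).
\end{proof}

\end{document}
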